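\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Cp}{\mathcal C_{\mathbf 1/}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathfrak B}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Int}{\mathrm{Int}}
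\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Lines}{\mathrm{Line}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\SMCat}{\mathrm{SMCat}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\HAlg}{\mathfrak{Alg}}
\newcommand{\Mor}{\mathfrak{Mor}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Comparison of higher Morita categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Morita category of $\E_n$-algebras has two standard constructions. Scheimbauer's uses constructible factorization algebras, and Haugseng's uses iterated bimodules. We prove Haugseng's conjecture that the first is the second applied to pointed objects. We also prove that the pointless variant of the first is Haugseng's category itself. Both are equivalences of symmetric monoidal $(\infty,n+1)$-categories, for every $n$.

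Along the way, we establish additivity for constructible factorization algebras on products of marked lines, with and without base points. The method is to localize sufficiently fine posets of disks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebras, bimodules and bimodule maps form the classical Morita bicategory. Lurie \cite[\S4.1]{Lur09} sketched a higher version as a target for extended topological field theories. Informally, its objects are $\E_n$-algebras in a symmetric monoidal $\infty$-category $\C$. Its $1$-morphisms are bimodules in $\E_{n-1}$-algebras, its $2$-morphisms are bimodules between those, and so on. Composition is by relative tensor product, and the $(n+1)$-morphisms are maps of bimodules.

Two constructions make this precise. Haugseng \cite{Hau17} builds an $(\infty,n+1)$-category $\HAlg_n(\C)$ from the combinatorics of $\Delta^n$. Scheimbauer \cite{Sch14}, see also \cite{JFS17}, builds one from constructible factorization algebras on stratified cubes, which are composed by pushing forward along collapse maps. We denote hers by $\Mor_n(\C)$.

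The bimodules in $\Mor_n(\C)$ have base points, coming from the inclusion of the empty set. Haugseng therefore conjectured, in the introduction of \cite{Hau17}, that $\Mor_n(\C)$ is his construction applied to the $\infty$-category $\Cp$ of objects under the unit. Base points obstruct $(n+1)$-dualizability \cite{GS18}, and this led to a \emph{pointless} variant $\Mor_n^\circ(\C)$ of the factorization model \cite{Kar,SSS26}. Our main result identifies both variants.

\begin{thmx}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{thmA}
Let $\C$ be a symmetric monoidal $\infty$-category with sifted colimits that are preserved by $\otimes$ in each variable. For every $n\geq1$ there are equivalences of symmetric monoidal $(\infty,n+1)$-categories
\[
\Mor_n(\C)\simeq\HAlg_n(\Cp)
\qquad\text{and}\qquad
\Mor_n^\circ(\C)\simeq\HAlg_n(\C).
\]
\end{thmx}

Results can now be moved between the two models. We record this for the dualizability theorems of \cite{GS18,SSS26} in Corollary \ref{cor:dual}.

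The main input is an additivity theorem. For a product $X$ of lines with marked points, let $\E_X$ and $\E_X^\circ$ be the $\infty$-operads governing pointed and pointless constructible factorization algebras on $X$.

\begin{thmx}[Theorem \ref{thm:add}]\label{thmB}
For $X=L_1\times\dots\times L_n$ there are equivalences of $\infty$-operads
\[
\E_{L_1}\otimes\dots\otimes\E_{L_n}\simeq\E_X
\qquad\text{and}\qquad
\E^\circ_{L_1}\otimes\dots\otimes\E^\circ_{L_n}\simeq\E^\circ_X .
\]
\end{thmx}

Without marked points this is Dunn--Lurie additivity \cite{Dun88}, \cite[Theorem 5.1.2.2]{HA}, which compares the objects of the two Morita categories. Additivity for locally constant factorization algebras is due to Berry \cite{Ber21}, and Carmona--\v Svraka \cite{CS25} proved it for constructible ones on manifolds with corners. The pointed half of Theorem \ref{thmB} is a close relative of their theorem. The pointless half concerns non-unital operads and needs a further argument. Xu--Yang \cite{XY26} compare the descriptions of the Morita category level by level. We know of no earlier equivalence between the higher categories themselves for general $n$.

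\subsection{Outline of the proof}

Our starting point is an idea of Karlsson--Scheimbauer--Walde \cite{KSW}, who build on \cite{AFT17b}. They show that every sufficiently fine poset of disks has the same localization at the isotopy equivalences. Their proof checks this on classifying spaces of slices, which the Seifert--Van Kampen theorem identifies with configuration spaces. We apply this argument to posets that need not be closed under disjoint unions, and whose members may be required to cover prescribed points.

\emph{Step 1:} In Sections \ref{sec:fine} and \ref{sec:extend} we show that constructible factorization algebras, pointed or not, are determined by their values on small boxes.

\emph{Step 2:} In Section \ref{sec:intervals} we recover Haugseng's operads as localizations of operads of intervals. The localization maps commute \emph{strictly} with collapse maps, which supplies all the coherences of the comparison. Haugseng's condition defining composites becomes Weiss descent for one explicit cover.

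\emph{Step 3:} In Section \ref{sec:pointed} we prove pointed additivity. As in Lurie's proof of Dunn's theorem, we pass through a wreath product. The geometric input is that the boxes arranged in columns already form a fine poset.

\emph{Step 4:} The previous step needs nullary operations. In Section \ref{sec:pointless} we deduce the pointless case by exhibiting the spaces of pointless operations as summands of free pointed algebras.

\subsection{Conventions and notation}

\begin{itemize}
\item Throughout, $\C$ is as in Theorem \ref{thmA}. We write $\Sp$ for spaces with the cartesian product, and $|D|$ for the classifying space of a category $D$.
\item Cofinal means colimit cofinal. Localizations, right adjoints, and cartesian fibrations with weakly contractible fibers are cofinal.
\item Operads are $\infty$-operads as in \cite{HA}, and $O^\otimes$ is the category of operators of $O$. We give $\Alg_O(\C)$ the pointwise tensor product. The Boardman--Vogt product satisfies $\Alg_{O\otimes P}(\C)\simeq\Alg_O(\Alg_P(\C))$, and each of its colors is equivalent to a pair of colors.
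\item For a class $W$ of unary operations, $O[W^{-1}]$ is the localized operad. Its algebras are the $O$-algebras inverting $W$.
\item We have $\Cp=\Alg_{\E_0}(\C)$, and $O\simeq\E_0\otimes O$ for unital $O$ \cite[\S2.3.1]{HA}. Weakly contractible colimits in $\Cp$ are computed in $\C$.
\item The \emph{Seifert--Van Kampen theorem} is \cite[Theorem A.3.1]{HA}. Let $\chi$ be a functor from a category $D$ to the open subsets of a space $Q$. If $\{d\mid q\in\chi(d)\}$ is weakly contractible for all $q\in Q$, then $\colim_D\chi\simeq Q$ in $\Sp$.
\end{itemize}

\section{Background on the two Morita categories}

\subsection{Marked lines and grids}

\begin{defn}
A \emph{marked line} $L$ is a bounded open interval with finitely many chosen points, its \emph{marks}. If there are $k$ marks, we number the components of their complement $0,\dots,k$ from left to right and put $[L]=[k]$. An \emph{interval} of $L$ is a nonempty open subinterval. It has \emph{type} $(i,j)$ if it meets exactly the components $i,\dots,j$. It is \emph{basic} if it contains at most one mark.

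A \emph{collapse map} $\varrho\colon L\to L'$ is a continuous non-decreasing surjection from an interval of $L$ onto $L'$ that sends marks to marks. Composing these as partial maps gives a category $\Lines$.
\end{defn}

The preimage of the component $a$ of $L'$ lies in a single component $\varphi(a)$ of $L$. This defines a functor $[-]\colon\Lines\to\Delta^\op$. By looking at the two ends of an interval, we see that
\begin{equation}\label{eq:type}
J\text{ has type }(i,j)\quad\Longrightarrow\quad\varrho^{-1}J\text{ has type }(\varphi(i),\varphi(j)).
\end{equation}

\begin{defn}
A \emph{grid} is a product $X=L_1\times\dots\times L_n$ of marked lines. A \emph{vertex} is a point whose coordinates are all marks. We use two stratifications of $X$.
\begin{itemize}
\item The \emph{grid strata} are the products of one mark or one component from each line.
\item The \emph{flag strata} are the vertices and the sets $\{s_1\}\times\dots\times\{s_{r-1}\}\times\Gamma\times L_{r+1}\times\dots\times L_n$, where the $s_t$ are marks and $\Gamma$ is a component of $L_r$.
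\end{itemize}
A \emph{box} is a product of intervals. It is \emph{basic} if all its factors are basic.
\end{defn}

For either stratification, a basic box $B$ is a conical disk in the sense of \cite{AFT17a}. It meets a unique stratum $\sigma(B)$ of lowest dimension, and we call the convex set $B\cap\sigma(B)$ its \emph{core}. A small cube centered at a point is a basic box with that point in its core. A nonempty intersection of two basic boxes is a basic box.

We call an inclusion of opens $U\subseteq V$ an \emph{isotopy equivalence} if $U\cap\sigma\subseteq V\cap\sigma$ is an isotopy equivalence of manifolds for every stratum $\sigma$. Inclusions of abstractly isomorphic conical disks are examples \cite[Theorem 4.3.1]{AFT17a}. By convexity, an inclusion of boxes is an isotopy equivalence exactly when both boxes meet the same strata. For basic boxes $B\subseteq B'$ this says that $\sigma(B)=\sigma(B')$.

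\subsection{The factorization model}

Let $N\subset X$ be either empty (the \emph{pointed} case) or the set of all vertices (the \emph{pointless} case).

\begin{defn}
The operad $\Open^N(X)$ has the open subsets of $X$ as colors. It has one operation $(U_1,\dots,U_m)\to V$ if the $U_a$ are pairwise disjoint subsets of $V$ that cover $V\cap N$, and none otherwise.

A \emph{Weiss cover} of $U$ is a set $\mathcal U$ of open subsets of $U$, all containing $U\cap N$, which is closed under binary intersections and such that each finite subset of $U$ lies in some member.

A \emph{factorization algebra} is an $\Open^N(X)$-algebra $\F$ in $\C$ with two properties:
\begin{itemize}
\item $\mathbf 1\to\F(\emptyset)$ and $\F(U)\otimes\F(V)\to\F(U\sqcup V)$ are equivalences;
\item $\F(U)$ is the colimit of $\F$ over every Weiss cover of $U$.
\end{itemize}
It is \emph{constructible} if it inverts inclusions of abstractly isomorphic conical disks.
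\end{defn}

We write $\Fact^N(X)$ for the $\infty$-category of factorization algebras that are constructible for the grid stratification. Here and later, the superscript $N$ is omitted in the pointed case and replaced by $\circ$ in the pointless case.

For a morphism $\varrho\colon X\to X'$ of $\Lines^n$, taking preimages is a map of operads, since $\varrho$ sends vertices to vertices. Precomposition with it is restriction followed by pushforward. As we check in Corollary \ref{cor:functor}, this gives a functor
\[
\Fact^N\colon\Lines^n\longrightarrow\SMCat
\]
to symmetric monoidal $\infty$-categories.

\begin{constr}\label{con:faces}
Let $L^{(k)}=(0,k+1)$, marked at the integers. An injection $\varphi\colon[m]\to[k]$ in $\Delta$ gives a collapse map $L^{(k)}\to L^{(m)}$ with domain $(\varphi(0),\varphi(m)+1)$. It translates the component $\varphi(a)$ onto the component $a$ and is constant on the gaps. This is a functor $\Delta_{\mathrm{inj}}^\op\to\Lines$, so we obtain an $n$-fold semisimplicial object
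\[
([k_1],\dots,[k_n])\longmapsto\Fact^N(L^{(k_1)}\times\dots\times L^{(k_n)}).
\]
The \emph{factorization Morita object} is its full subobject of algebras that are constructible for the flag stratification.
\end{constr}

An \emph{$n$-uple category object} is a functor $\mathcal A\colon(\Delta^\op)^n\to\SMCat$ that satisfies the Segal condition in each variable. It is \emph{globular} if each $\mathcal A_{k_1,\dots,k_{r-1},0,\bullet,\dots,\bullet}$ is constant. The inclusion of globular objects has a right adjoint $\mathcal A\mapsto\mathcal A^{\mathrm{gl}}$ \cite{Hau18}.

To obtain a symmetric monoidal $(\infty,n+1)$-category from $\mathcal A$, one regards the arrows of the $\infty$-categories $\mathcal A_I$ as a last simplicial direction, takes the globular part, and completes. The result depends only on $\mathcal A^{\mathrm{gl}}$. For the factorization Morita object it is $\Mor_n(\C)$ in the pointed case and $\Mor^\circ_n(\C)$ in the pointless case.

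\begin{rem}[Parameters and identities]\label{rem:units}
In \cite{Sch14} the marks move in a contractible parameter space, and degeneracy maps are also constructed. Rescaling each component affinely puts the marks at the integers and commutes with collapsing components. This yields the face maps of Construction \ref{con:faces}.

The degeneracies are not additional data. By \cite{Hau21}, extending \cite{Har15}, category objects in an $\infty$-category with finite limits form a subcategory of the semisimplicial objects. In particular, every equivalence between their underlying semisimplicial objects extends uniquely. Applying this one variable at a time gives the same statement for $n$-uple category objects. Thus Theorem \ref{thmA} holds however the degeneracies are constructed, and our proof also shows that they exist.
\end{rem}

\subsection{The algebraic model}

\begin{defn}
The operad $M_k$ has as colors the pairs $(i,j)$ with $0\leq i\leq j\leq k$. An operation with output $(i,j)$ is a linear order on its inputs that arranges them into a chain
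\[
(i_0,i_1),(i_1,i_2),\dots,(i_{m-1},i_m),\qquad i_0=i,\quad i_m=j,\quad m\geq0 .
\]
Let $M_k^\cell$ be the full suboperad on the colors with $j-i\leq1$.

Let $\Seq(i,j)$ be the category of active maps to $(i,j)$. We take its objects to be the sequences $i=i_0\leq\dots\leq i_m=j$. Let $\Cell(i,j)$ be the full subcategory of sequences whose steps are at most $1$.
\end{defn}

The operad $M_k$ is functorial in $[k]\in\Delta$. For $I=([k_1],\dots,[k_n])$ put $M_I=\bigotimes_rM_{k_r}$ and $M_I^\cell=\bigotimes_rM^\cell_{k_r}$. An $M_I$-algebra $A$ is \emph{composite} if for every color $c=((i_r,j_r))_r$ the canonical map
\begin{equation}\label{eq:composite}
\colim_{(s_r)\in\prod_r\Cell(i_r,j_r)}\ \bigotimes_{c'\in s_1\times\dots\times s_n}A(c')\longrightarrow A(c)
\end{equation}
is an equivalence. Here each $s_r$ is read as a chain of colors.

Haugseng \cite{Hau17,Hau23} shows that the $\infty$-categories $\ALG_n(\C)_I$ of composite algebras form an $n$-uple category object. Composite algebras are the operadic left Kan extensions from the cellular colors, so restriction is an equivalence
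\begin{equation}\label{eq:cellular}
\ALG_n(\C)_I\xrightarrow{\ \simeq\ }\Alg_{M_I^\cell}(\C).
\end{equation}
The associated $(\infty,n+1)$-category is $\HAlg_n(\C)$.

\begin{rem}
Haugseng phrases this with inert-preserving functors $\prod_r(\Delta_{/[k_r]})^\op\to\C^\otimes$. The translation is \cite[Theorem 2.3.3.23(1)]{HA}. That theorem says that a functor $K\to O^\otimes$ induces an equivalence on algebras in every operad under three conditions:
\begin{itemize}
\item it is an equivalence over $\langle1\rangle$;
\item inert maps to $\langle1\rangle$ have locally cocartesian lifts to $K$, with inert images in $O^\otimes$;
\item active maps of $O^\otimes$ have cartesian lifts to $K$.
\end{itemize}
For $(\Delta_{/[k]})^\op\to M_k^\otimes$ the first two conditions are immediate. An active map to a chain subdivides each of its links, and concatenating the subdivisions gives the cartesian lift. The same holds for the cellular parts. Products of these functors induce equivalences as well, by \cite[Proposition 2.2.5.7]{HA}.
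\end{rem}

\section{Tools for posets of boxes}

In Sections \ref{sec:fine} and \ref{sec:extend} the grid $X$ carries either stratification. After that we use the grid stratification unless we say otherwise.

\subsection{Localizing fine posets}\label{sec:fine}

Let $D$ be a category with a wide subcategory $W$, and write $W_{/d}=W\times_DD_{/d}$. The following is a relative form of the localization criterion in \cite[Appendix A]{KSW}, and the proof follows theirs.

\begin{lemma}\label{lem:loc}
Let $F\colon(D,W)\to(D',W')$ be a functor of pairs, and suppose that $d'\mapsto|W'_{/d'}|$ inverts $W'$. If $|W|\to|W'|$ and all the maps $|W_{/d}|\to|W'_{/Fd}|$ are equivalences, then $D[W^{-1}]\simeq D'[W'^{-1}]$.
\end{lemma}

\begin{proof}
The hypotheses imply that $d\mapsto|W_{/d}|$ inverts $W$. Let $R_m$ be the category of chains $d_0\to\dots\to d_m$ in $D$ and transformations with components in $W$. Forgetting $d_0$ is a cocartesian fibration $R_m\to R_{m-1}$ with fibers $W_{/d_1}$. By Quillen's Theorem B, $|W_{/d_1}|\to|R_m|\to|R_{m-1}|$ is a fiber sequence.

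The same holds for $D'$, so by induction $F$ is an equivalence on each $|R_m|$. The complete Segal space generated by $|R_\bullet|$ is $D[W^{-1}]$ \cite[Theorem 3.8]{MG19}, and the claim follows.
\end{proof}

\begin{constr}
Let $U\subseteq X$ be open.
\begin{itemize}
\item $\B(U)=\B^N(U)$ is the poset of finite sets $d$ of pairwise disjoint basic boxes in $U$ whose union $\cup d$ contains $U\cap N$. It is ordered by inclusion of unions.
\item $W$ consists of the relations $d\leq d'$ that match the boxes bijectively and preserve $\sigma$. For a full subposet $\Pf$, we write $W\Pf$ for the resulting wide subposet.
\item $\Conf(U)$ is the space of finite subsets of $U$ containing $U\cap N$. It is topologized as a disjoint union of products $\prod_\sigma\Conf_{k_\sigma}(U\cap\sigma)$ of unordered configuration spaces.
\item We say that $d$ is \emph{adapted} to $c\in\Conf(U)$ if $c$ consists of one point from the core of each box of $d$.
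\item A full subposet $\Pf\subseteq\B(U)$ is \emph{fine in $U$} if, for every $c\in\Conf(U)$ and every neighborhood $O$ of the set $c$, some $d\in\Pf$ with $\cup d\subseteq O$ is adapted to $c$.
\end{itemize}
Small cubes show that $\B(U)$ itself is fine.
\end{constr}

\begin{lemma}\label{lem:svk}
If $\Pf$ is fine in $U$, then $|W\Pf|\simeq\Conf(U)$, naturally in $(\Pf,U)$.
\end{lemma}

\begin{proof}
Let $\chi(d)\subseteq\Conf(U)$ be the set of configurations to which $d$ is adapted. It is open. It is also contractible, being the product of the cores of the boxes of $d$. This defines a functor on $W\Pf$.

Fix $c$. By fineness, some $d\in\Pf$ is adapted to $c$. If $d$ and $d'$ both are, choose an adapted $d''\in\Pf$ inside $(\cup d)\cap(\cup d')$. The relations $d''\leq d$ and $d''\leq d'$ lie in $W$, because corresponding boxes have a point of $c$ in both cores. Hence $\{d\mid c\in\chi(d)\}$ is cofiltered. The Seifert--Van Kampen theorem gives equivalences $|W\Pf|\leftarrow\colim\chi\to\Conf(U)$.
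\end{proof}

\begin{prop}\label{prop:fine}
Let $U\subseteq V$ be an isotopy equivalence and let $\Pf$ be fine in $U$. Then $\Pf[W^{-1}]\to\B(V)[W^{-1}]$ is an equivalence.
\end{prop}

\begin{proof}
Isotopy equivalences induce equivalences on $\Conf$. We use this and Lemma \ref{lem:svk} to check the hypotheses of Lemma \ref{lem:loc}. In $\B(V)$ we have $|W_{/d}|=|W\B(\cup d)|\simeq\Conf(\cup d)$, which inverts $W$. The map on $|W|$ is $\Conf(U)\to\Conf(V)$. Finally, for $d\in\Pf$ both $\Pf\cap\B(\cup d)$ and $\B(\cup d)$ are fine in $\cup d$, so the map on slices is an equivalence.
\end{proof}

\begin{cor}\label{cor:descent}
Let $U\subseteq X$ be open.
\begin{enumerate}
\item Let $\mathcal U$ be a Weiss cover of $U$ and let $G$ be a functor on $\B(U)$ inverting $W$. Suppose that $G$ has colimits over $\B(U)$ and over each $\B(V)$ with $V\in\mathcal U$. Then
\[
\colim_{V\in\mathcal U}\colim_{\B(V)}G\simeq\colim_{\B(U)}G .
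\]
\item The $\infty$-category $\B(U)[W^{-1}]$ is sifted.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The poset $\Pf=\bigcup_{V\in\mathcal U}\B(V)$ is fine in $U$. The iterated colimit is the colimit over the pairs $(V,d)$ with $d\in\B(V)$. The projection from these pairs to $\Pf$ is a cartesian fibration with cofiltered fibers, hence cofinal. Now apply Proposition \ref{prop:fine} and the cofinality of localizations.

(2) Place two copies of $X$ side by side in a larger grid, so that $\B(U\sqcup U)=\B(U)^2$. The sets $(\cup d)\sqcup(\cup d)$ with $d\in\B(U)$ form a Weiss cover of $U\sqcup U$. By (1), we have $\colim_dG(d,d)\simeq\colim G$ for every $G\colon\B(U)[W^{-1}]^2\to\Sp$. So the diagonal of $\B(U)[W^{-1}]$ is cofinal. This $\infty$-category is also nonempty.
\end{proof}

\subsection{Extending from boxes}\label{sec:extend}

Let $\Bx^N(X)\subseteq\Open^N(X)$ be the full suboperad of basic boxes. Let $W$ also denote its class of inclusions $B\subseteq B'$ with $\sigma(B)=\sigma(B')$, and put
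\[
\E_X^N=\Bx^N(X)[W^{-1}].
\]
In the pointed case with presentable target, the next statement is contained in \cite[\S5]{KSW}. We include a proof that covers all the cases we need.

\begin{prop}\label{prop:extend}
For a factorization algebra $\F$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\F$ is constructible;
\item $\F$ inverts the inclusions of basic boxes in $W$;
\item $\F$ inverts all isotopy equivalences.
\end{enumerate}
Restriction identifies the $\infty$-category of such $\F$ with $\Alg_{\E_X^N}(\C)$.
\end{prop}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

Let $A$ be a $\Bx^N(X)$-algebra inverting $W$. Its operadic left Kan extension to $\Open^N(X)$ is given by
\begin{equation}\label{eq:lke}
\overline A(U)=\colim_{d\in\B(U)}\bigotimes_{B\in d}A(B),
\end{equation}
provided that these colimits exist and are preserved by $\otimes$ \cite[\S3.1]{HA}. This holds because the diagram factors through the sifted $\infty$-category $\B(U)[W^{-1}]$. The extension restricts to $A$, since the suboperad is full.

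The algebra $\overline A$ sends disjoint unions to tensor products, because $\B(\emptyset)$ is a point and $\B(U\sqcup V)=\B(U)\times\B(V)$. It satisfies Weiss descent by Corollary \ref{cor:descent}, and it satisfies (3) by Proposition \ref{prop:fine}.

Conversely, let $\F$ be a factorization algebra satisfying (2), with restriction $A$. The sets $\cup d$ for $d\in\B(U)$ form a Weiss cover of $U$, and $\F(\cup d)\simeq\bigotimes_{B\in d}A(B)$. So the counit $\overline A\to\F$ is an equivalence. This proves (2)$\Rightarrow$(3) and the last claim.
\end{proof}

\begin{cor}\label{cor:functor}
The subcategories $\Fact^N(X)$ contain the unit and are closed under pointwise tensor products. They are preserved by pushforward along morphisms of $\Lines^n$, and they contain all flag-constructible factorization algebras.
\end{cor}

\begin{proof}
By siftedness, formula \eqref{eq:lke} holds for the unit and is stable under tensor products.

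Preimages preserve disjoint unions and Weiss covers. By \eqref{eq:type}, they take an inclusion of basic boxes in $W$ to an isotopy equivalence of boxes. So the pushforward satisfies condition (2) of Proposition \ref{prop:extend}.

Finally, basic boxes with the same lowest grid stratum have the same lowest flag stratum. Thus condition (2) for flags implies condition (2) for grids.
\end{proof}

\subsection{Free algebras}

Given a set $T$ of colors of an operad $P$, write $F_P\colon\Sp^T\to\Alg_P(\Sp)$ for the free algebra functor. We regard a set over $T$, and in particular a subset of $T$, as an object of $\Sp^T$.

\begin{lemma}\label{lem:detect}
Let $g\colon P\to Q$ be a map of operads. Let $T$ be a set of colors of $P$ that represents all equivalence classes of colors of both operads, and let $N\subseteq T$. Suppose that $F_P(Z\sqcup N)\to g^*F_Q(Z\sqcup N)$ is an equivalence for all finite sets $Z$ over $T$. Then $g$ is an equivalence.

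The hypothesis holds if $g^*$ is an equivalence on algebras in $\Sp$ equipped with a point in each color of $N$.
\end{lemma}

\begin{proof}
Naturally in $P$, we have
\[
F_P(Z)(y)=\coprod_{m\geq0}\Big(\coprod_{x\in T^m}P(x_1,\dots,x_m;y)\times\prod_aZ(x_a)\Big)_{h\Sigma_m}.
\]
Let $Z$ consist of $m$ generators, of colors $x_1,\dots,x_m$. Decompose $F_P(Z\sqcup N)(y)$ according to how often each generator is used. The space $P(x_1,\dots,x_m;y)$ is the summand in which each element of $Z$ is used once and no element of $N$ is used. The map induced by $g$ respects this decomposition. So $g$ is fully faithful, and it is essentially surjective by assumption.

For the last claim, note that $F_P(Z\sqcup N)$ is free on $Z$ among algebras with a point in each color of $N$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $O$ be an ordinary operad and $W$ a wide subcategory of its unary operations. Assume that each component of $W$ has a terminal object, and let $T$ be the set of these.

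For a color $y$, let $W(y)$ be the category of operations $(x_a)_a\to y$. Its morphisms are the maps over $y$ given by a bijection of inputs and arrows of $W$. If $y\mapsto|W(y)|$ inverts $W$, then
\[
F_{O[W^{-1}]}(Z)(y)\simeq\colim_{((x_a)\to y)\in W(y)}\ \prod_aZ(x_a),
\]
where $Z$ is extended to be constant on the components of $W$.
\end{lemma}

\begin{proof}
The right side is the operadic left Kan extension of $Z$ along $W\to O$. The diagram inverts all morphisms, so its colimit can be taken over $|W(y)|$. The extension therefore inverts $W$. For an algebra $A$ inverting $W$, a map from the extension to $A$ is a map $Z\to A|_W$. This is the same as a map $Z\to A|_T$.
\end{proof}

The lemma applies to $\Bx^N(X)$. Each grid stratum has a largest basic box with core in that stratum, so $T$ is the set of strata. Moreover, $|W(B)|=|W\B(B)|\simeq\Conf(B)$ inverts $W$.

\begin{prop}[Adding base points]\label{prop:points}
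The terminal $\E_X^\circ$-algebra in $\Sp$ is free on the set of vertices, and the map
\[
\E_0\otimes\E_X^\circ\longrightarrow\E_0\otimes\E_X\simeq\E_X
\]
is an equivalence.
\end{prop}

\begin{proof}
Let $N$ be the set of vertices, and write $F^\circ$ and $F$ for the free functors of $\E_X^\circ$ and $\E_X$. By Lemmas \ref{lem:free} and \ref{lem:svk}, $F(Z)(B)$ is the space of configurations in $B$ in which each point of a stratum $\sigma$ has a label in $Z(\sigma)$. The space $F^\circ(Z)(B)$ is the part where the configuration contains $B\cap N$. In particular $F^\circ(N)(B)$ is a point, which is the first claim.

The free $\E_0\otimes\E^\circ_X$-algebra on $Z$ is therefore $F^\circ(Z\sqcup N)$. Its map to $F(Z)$ sends the extra generators to nullary operations. If $B$ contains no vertex, this map is the identity at $B$.

Suppose that $B$ contains a vertex $v$. On the summand where $v$ has a label in $Z(v)$, the map is again the identity. On the summand where $v$ has the extra label, it deletes the box at $v$ from each family. Under Lemma \ref{lem:svk} this deletes $v$ from the configuration. Configuration spaces are products over the strata, so this is an equivalence onto the configurations not containing $v$. Lemma \ref{lem:detect}, with empty set of distinguished colors, concludes the proof.
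\end{proof}

\subsection{Intervals and bimodules}\label{sec:intervals}

Let $L$ have $k$ marks, and let $\Int(L)\subseteq\Open^\circ(L)$ be the full suboperad on all intervals, basic or not. The inputs of an operation cover the marks of its output. Their types, read from left to right, therefore form a chain. This defines an operad map
\[
\tau\colon\Int(L)\longrightarrow M_k ,
\]
which is strictly natural in $L\in\Lines^\op$ by \eqref{eq:type}.

\begin{prop}\label{prop:intervals}
Let $W$ be the class of type-preserving inclusions.
\begin{enumerate}
\item The map $\tau$ induces equivalences $\Int(L)[W^{-1}]\simeq M_k$ and $\E_L^\circ\simeq M_k^\cell$.
\item For an interval $J$ of type $(i,j)$, the functor $\tau\colon\B^\circ(J)\to\Cell(i,j)$ is a localization, hence cofinal.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $|W(J)|$ is equivalent to the set of objects of $\Seq(i,j)$. Fix a sequence $s$ and let $W_s\subseteq W(J)$ be the poset of families of intervals with this sequence of types.

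Let $Q$ be the space of finite subsets of $J$ that avoid the marks and have as many points in the component $a$ as $s$ has links $(a,a)$. It is a product of unordered configuration spaces of intervals, so it is contractible. To $d\in W_s$ assign the contractible open set $\chi(d)\subseteq Q$ of configurations with one point in each unmarked interval of $d$.

Fix $c\in Q$. Each link $(a,b)$ of $s$ with $a<b$ determines a block of $b-a$ consecutive marks. The convex hulls of these blocks are disjoint from each other and from $c$, because $s$ is monotone. Small intervals around the hulls and around the points of $c$ give a family $d$ with $c\in\chi(d)$. Such families are closed under termwise intersection, so they form a cofiltered poset. By the Seifert--Van Kampen theorem, $|W_s|\simeq Q\simeq*$.

(1) There is a largest interval of each type, so Lemma \ref{lem:free} applies. It shows that the free $\Int(L)[W^{-1}]$-algebra on $Z$ has value $\coprod_s\prod_aZ(i_{a-1},i_a)$ at $J$. This is also the value of the free $M_k$-algebra at $(i,j)$, and we conclude by Lemma \ref{lem:detect}. For the second equivalence, restrict to basic intervals and to sequences in $\Cell(i,j)$.

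(2) Apply Lemma \ref{lem:loc}, with $W'$ the identities of $\Cell(i,j)$. The condition on $|W|$ is what we showed above. The slice over a family $\{J_1,\dots,J_m\}$ is $\prod_a\B^\circ(J_a)$, and the slice over its image is $\prod_a\Cell(\tau J_a)$. So the condition on slices is the same statement for the intervals $J_a$.
\end{proof}

\section{Additivity on grids}

The goal of this section is the following result, from which Theorem \ref{thmB} follows by induction.

\begin{thm}\label{thm:add}
Let $L$ be a marked line, $Y$ a grid, and $X=L\times Y$. Taking products of boxes induces equivalences $\E_L\otimes\E_Y\to\E_X$ and $\E^\circ_L\otimes\E^\circ_Y\to\E^\circ_X$.
\end{thm}

\subsection{The pointed case}\label{sec:pointed}

In this subsection $N=\emptyset$. By Lemma \ref{lem:detect} it is enough to compare algebras in spaces. We view an $O$-algebra in a cartesian monoidal $\infty$-category as a functor on $O^\otimes$ that is \emph{Segal}, meaning that it sends each tuple to the product of the values on its entries \cite[Proposition 2.4.2.5]{HA}.

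\begin{constr}
Let $D(X)\subseteq\Bx(X)^\otimes$ be the full subcategory of tuples of pairwise disjoint boxes, and define $D(Y)$ likewise.

An object $T$ of the category $\Theta$ is a finite tuple of \emph{columns} $(J_a,d_a)$. Here the $J_a$ are pairwise disjoint basic intervals of $L$, and each $d_a\in D(Y)$ may be empty. A morphism $T\to T'$ is a partially defined map $\beta$ of columns with $J_a\subseteq J'_{\beta(a)}$, together with morphisms $d_a\to d'_{\beta(a)}$ in $D(Y)$.

Listing the boxes $J_a\times V$ with $V\in d_a$ defines a functor $f\colon\Theta\to D(X)$.
\end{constr}

We regard a basic box of $X$ as an object of $\Theta$ with one column and one entry. Every box $B$ of $T$ comes with a projection $T\to B$ that discards everything else. We call a functor $A$ on $\Theta$ or on $D(X)$ \emph{Segal} if these projections give equivalences $A(T)\simeq\prod_BA(B)$. We call it \emph{locally constant} if it inverts the inclusions of basic boxes in $W$.

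\begin{lemma}\label{lem:wreath}
Segal functors $D(X)\to\Sp$ are equivalent to $\Bx(X)$-algebras. Segal functors $\Theta\to\Sp$ are equivalent to $\Bx(L)\otimes\Bx(Y)$-algebras. Under these equivalences, $f^*$ is restriction along the product of boxes.
\end{lemma}

\begin{proof}
Let $D\subseteq O^\otimes$ be a full subcategory that contains all singletons and is closed under subtuples and under sources of active maps. We claim that restriction to $D$ is an equivalence on Segal functors with values in any complete $\infty$-category.

For $x\in O^\otimes$, the inert--active factorization shows that the inert maps from $x$ to $D$ form a coreflective subcategory of $D_{x/}$. Limits over $D_{x/}$ can thus be computed on it. On this subcategory a Segal functor $A$ is right Kan extended from the singletons, so its limit is $\prod_aA(x_a)$. Hence right Kan extension is inverse to restriction.

The claim applies to $D(X)$ and $D(Y)$. It also applies to $\Theta$ inside the operad
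\[
\Bx(L)^\otimes\times_{\Fin}D(Y)^\amalg .
\]
By \cite[Theorem 2.4.3.18]{HA}, restriction to $\Bx(L)^\otimes\times D(Y)$ identifies the algebras of this operad with functors $D(Y)\to\Alg_{\Bx(L)}(\Sp)$. Our Segal condition on $\Theta$ says in addition that this functor is Segal. Finally, the composite from $\Bx(L)^\otimes\times D(Y)$ to $\Bx(X)^\otimes$ is the product of boxes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add} in the pointed case]
We must show that $f^*$ is an equivalence on locally constant Segal functors. Let $A\colon\Theta\to\Sp$ be such a functor. Its left Kan extension $f_!A(d)$ is the colimit of $A$ over the category $\Theta_{/d}$ of pairs $(T,\alpha\colon fT\to d)$. We compute it in three steps.

\emph{Reduction to active maps.} Given $(T,\alpha)$, delete the boxes on which $\alpha$ is undefined, but keep all columns. This is left adjoint to the inclusion of the full subcategory $\Theta^{\mathrm{act}}_{/d}$ on which $\alpha$ is active. That subcategory is therefore cofinal.

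\emph{Removal of empty columns.} Let $T^{\mathrm{ne}}\to T$ be the inclusion of the nonempty columns. It commutes with the projections to boxes, so $A$ inverts it. On $\Theta^{\mathrm{act}}_{/d}$, the functor $T\mapsto T^{\mathrm{ne}}$ is right adjoint to the inclusion of the objects without empty columns, hence cofinal.

These objects form, up to equivalence, a full subposet $\Pf(d)\subseteq\B(\cup d)$. It consists of the families in which the first factors of any two boxes are equal or disjoint. We obtain
\[
f_!A(d)\simeq\colim_{\Pf(d)}A .
\]

\emph{Localization.} We claim that $A$ inverts $W$ on $\Pf(d)$. Let $T\leq T'$ lie in $W$, let $B'$ be a box of $T'$, and let $B$ be the box of $T$ inside it. The composite $T\to T'\to B'$ factors through the object $T_1$ that keeps the columns mapping to the column of $B'$, but keeps only the box $B$.

The projection $T_1\to B$ is a retraction of $B=T_1^{\mathrm{ne}}\to T_1$, which $A$ inverts. So $A(T)\to A(B')$ is homotopic to the composite $A(T)\to A(B)\to A(B')$, whose second map is an equivalence. Taking the product over all $B'$ proves the claim.

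The poset $\Pf(d)$ is fine in $\cup d$: take cubes of one common small radius around the points of a configuration. Proposition \ref{prop:fine} gives
\[
\Pf(d)[W^{-1}]\simeq\B(\cup d)[W^{-1}],
\]
and $d$ is terminal on the right. By fineness there is a $T\in\Pf(d)$ such that $T\leq d$ lies in $W$. It is terminal on the left, so $A(T)\to f_!A(d)$ is an equivalence.

\emph{Conclusion.} The equivalence $A(T)\simeq f_!A(d)$ commutes with the projections to the individual boxes, so $f_!A$ is Segal. When $d$ is a single box we may take $T=d$. Hence $f_!A$ is locally constant, and the unit $A\to f^*f_!A$ is an equivalence on boxes. Both functors are Segal, so the unit is an equivalence. Since $f^*$ is conservative on Segal functors, the counit is an equivalence too.
\end{proof}

\subsection{The pointless case}\label{sec:pointless}

\begin{proof}[Proof of Theorem \ref{thm:add} in the pointless case]
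Write $g\colon P\to Q$ for the map $\E_L^\circ\otimes\E_Y^\circ\to\E_X^\circ$. By Proposition \ref{prop:points}, applied to $L$, $Y$ and $X$, the map $\E_0\otimes g$ is the map $\E_L\otimes\E_Y\to\E_X$. It is thus an equivalence. In other words, $g^*$ is an equivalence on algebras in $\Sp$ under the terminal algebra $*$.

Let $N=N_L\times N_Y$ be the set of vertices of $X$. By Proposition \ref{prop:points}, a map from $*$ to a $Q$-algebra is a choice of point in each color of $N$. The same is true for a $P$-algebra $A$. Indeed, view $A$ as a functor on $(\E_L^\circ)^\otimes\times(\E_Y^\circ)^\otimes$ that is Segal in each variable. Applying Proposition \ref{prop:points} to $Y$ and then to $L$ gives
\[
\mathrm{Map}(*,A)\simeq\lim_x\lim_yA(x,y)\simeq\lim_x\prod_{w\in N_Y}A(x,w)\simeq\prod_{(v,w)\in N}A(v,w).
\]
So $g^*$ is an equivalence on algebras with a point in each color of $N$. By Lemma \ref{lem:detect}, $g$ is an equivalence.
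\end{proof}

\section{Main theorem and applications}

\subsection{The comparison}

For a grid $X=L_1\times\dots\times L_n$, write $[X]=([L_1],\dots,[L_n])$.

\begin{thm}\label{thm:main}
There are equivalences of symmetric monoidal $\infty$-categories
\[
\Phi^\circ\colon\Fact^\circ(X)\longrightarrow\ALG_n(\C)_{[X]}
\qquad\text{and}\qquad
\Phi\colon\Fact(X)\longrightarrow\ALG_n(\Cp)_{[X]},
\]
natural in $X\in\Lines^n$. They identify the flag-constructible algebras with the globular parts of $\ALG_n(\C)$ and $\ALG_n(\Cp)$.
\end{thm}

\begin{proof}
\emph{Construction.} Products of intervals and the maps $\tau$ give a span of operads
\[
\Open^\circ(X)\longleftarrow\Int(L_1)\otimes\dots\otimes\Int(L_n)\longrightarrow M_{[X]} .
\]
It is natural in $X$, because it comes from functors out of $\prod_r\Int(L_r)^\otimes$ that commute strictly with preimages. Restriction along either leg is symmetric monoidal.

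By Proposition \ref{prop:intervals}(1), restriction along the right leg is fully faithful. Its image consists of the algebras that invert type-preserving inclusions in each variable. By Proposition \ref{prop:extend}(3), restriction along the left leg sends $\Fact^\circ(X)$ into this image. We obtain a natural symmetric monoidal functor
\[
\Phi^\circ\colon\Fact^\circ(X)\longrightarrow\Alg_{M_{[X]}}(\C).
\]

The operad $\Open(X)$ is unital, so its algebras in $\C$ and in $\Cp$ are naturally the same. Restricting to $\Open^\circ(X)$ and using the same span gives $\Phi\colon\Fact(X)\to\Alg_{M_{[X]}}(\Cp)$.

\emph{The image is composite.} Let $A=\Phi^\circ\F$. Fix a color $((i_r,j_r))_r$ and choose intervals $J_r$ of these types. By Proposition \ref{prop:intervals}(2), the functor $\prod_r\B^\circ(J_r)\to\prod_r\Cell(i_r,j_r)$ is cofinal. Since $\F$ sends disjoint unions to tensor products, the map \eqref{eq:composite} becomes
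\[
\colim_{(d_r)\in\prod_r\B^\circ(J_r)}\F\big((\cup d_1)\times\dots\times(\cup d_n)\big)\longrightarrow\F(J_1\times\dots\times J_n).
\]
The open sets on the left form a Weiss cover $\mathcal U$ of $\prod_rJ_r$. The functor $\prod_r\B^\circ(J_r)\to\mathcal U$ is cofinal, because the tuples whose product contains a given member of $\mathcal U$ form a nonempty poset with binary meets. So the map is an equivalence by Weiss descent.

In the pointed case $\mathcal U$ is also a Weiss cover. The indexing poset is weakly contractible, so the colimit may be computed in $\C$, and the same argument applies.

\emph{The functors are equivalences.} By \eqref{eq:cellular}, it suffices to check this after restricting to cellular colors. Then $\Phi^\circ$ becomes the composite
\[
\Fact^\circ(X)\simeq\Alg_{\E_X^\circ}(\C)\simeq\Alg_{\bigotimes_r\E^\circ_{L_r}}(\C)\simeq\Alg_{M^\cell_{[X]}}(\C)
\]
of the equivalences in Proposition \ref{prop:extend}, Theorem \ref{thm:add} and Proposition \ref{prop:intervals}(1). For $\Phi$ we also use Proposition \ref{prop:points}:
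\[
\Fact(X)\simeq\Alg_{\E_X}(\C)\simeq\Alg_{\E_X^\circ}(\Cp)\simeq\Alg_{M^\cell_{[X]}}(\Cp).
\]

\emph{The globular part.} Let $\mathcal A$ be $\ALG_n(\C)$ or $\ALG_n(\Cp)$. Suppose first that $L_r$ has no marks, and let $X'$ be $X$ with the marks in the directions after $r$ erased. The identity is a morphism $X'\to X$ of $\Lines^n$ lying over the degeneracy
\begin{equation}\label{eq:deg}
\mathcal A_{k_1,\dots,k_{r-1},0,0,\dots,0}\longrightarrow\mathcal A_{k_1,\dots,k_{r-1},0,k_{r+1},\dots,k_n}.
\end{equation}
Neither grid has vertices. By naturality, \eqref{eq:deg} is the full inclusion $\Fact(X')\subseteq\Fact(X)$.

Since these degeneracies are fully faithful, $\mathcal A^{\mathrm{gl}}$ is a full subobject of $\mathcal A$. It consists of the objects whose restriction along every map $[0]\to[k_r]$, for every $r$, lies in the image of \eqref{eq:deg}.

Now let $X$ be arbitrary. Call the open set obtained by replacing $L_r$ with one of its components an \emph{$r$-slab}, and give it the grid stratification in which the marks after direction $r$ are erased. We have shown that $\F\in\Fact^N(X)$ lies in the globular part exactly when it is constructible on every slab. It remains to compare this with flag-constructibility, for which we use Proposition \ref{prop:extend} throughout.

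Assume that $\F$ is constructible on every slab. Let $B\subseteq B'$ be basic boxes with the same lowest flag stratum. If this stratum is a vertex, then $\F$ inverts the inclusion because $\F\in\Fact^N(X)$. Otherwise let $r$ be the first direction in which the boxes contain no mark. They lie in one $r$-slab and have the same lowest stratum there, so again $\F$ inverts the inclusion. Thus $\F$ is flag-constructible.

Conversely, assume that $\F$ is flag-constructible. Let $B\subseteq B'$ be basic boxes of an $r$-slab with the same lowest stratum. Their first $r$ factors have the same types, and the $r$-th factors contain no mark. They therefore meet the same flag strata of $X$, and $\F$ inverts the inclusion. Thus $\F$ is constructible on the slab.
\end{proof}

\begin{cor}\label{cor:main}
There are equivalences of symmetric monoidal $(\infty,n+1)$-categories $\Mor_n(\C)\simeq\HAlg_n(\Cp)$ and $\Mor_n^\circ(\C)\simeq\HAlg_n(\C)$.
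\end{cor}

\begin{proof}
Restrict Theorem \ref{thm:main} along the functor $(\Delta_{\mathrm{inj}}^\op)^n\to\Lines^n$ of Construction \ref{con:faces}. This identifies the two factorization Morita objects with the semisimplicial objects underlying $\ALG_n(\Cp)^{\mathrm{gl}}$ and $\ALG_n(\C)^{\mathrm{gl}}$. By Remark \ref{rem:units}, these identifications extend to equivalences of $n$-uple category objects in $\SMCat$. Now pass to the associated $(\infty,n+1)$-categories.
\end{proof}

\subsection{Transporting dualizability}

Gwilliam--Scheimbauer \cite{GS18} proved that every object of $\Mor_n(\C)$ is $n$-dualizable. Scheimbauer--Steffens--Stewart \cite{SSS26} proved the criterion in part (2) below, which Lurie had conjectured, for the objects of $\Mor^\circ_n(\C)$. Bustillo Vazquez \cite{BV26} obtained closely related results. Both theorems now carry over to the algebraic model.

\begin{cor}\label{cor:dual}
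Let $\C$ be presentably symmetric monoidal, and let $A$ be an $\E_n$-algebra in $\C$, regarded as an object of Haugseng's $\HAlg_n(\C)$.
\begin{enumerate}
\item The object $A$ is $n$-dualizable.
\item It is $(n+1)$-dualizable if and only if it is dualizable as a module over $\int_{S^{k-1}\times\mathbb R^{n-k+1}}A$ for all $0\leq k\leq n$.
\end{enumerate}
\end{cor}

\begin{proof}
On objects, our equivalences are restriction along the product of intervals, which is the Dunn--Lurie identification. For (1), apply the symmetric monoidal functor $\Mor_n(\C)\simeq\HAlg_n(\Cp)\to\HAlg_n(\C)$, which sends $A$ to $A$. For (2), use the equivalence $\Mor_n^\circ(\C)\simeq\HAlg_n(\C)$.
\end{proof}

\end{document}
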